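\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,esint,a4wide}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\ep}{\varepsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cC}{\mathcal C}
\newcommand{\X}{\mathbb X_0}
\newcommand{\g}{\mathsf g}
\newcommand{\data}{\texttt{data}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\allowdisplaybreaks

\title[Mixed problems with arbitrary exponents]{Global gradient estimates for mixed local and nonlocal problems with arbitrary exponents}
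\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the global Calder\'on--Zygmund estimate for the Dirichlet problem driven by $-\Delta_p+(-\Delta_q)^s$ for all $0<s<1<p,q<\infty$. Neither the condition $p>sq$ nor boundedness of the solution is required. The local nonlinearity may have small BMO coefficients, the domain may be Reifenberg flat, and the constant is independent of the strength of the nonlocal term. For smoother data we deduce $C^{1,\alpha}$ regularity up to the boundary for all exponents. In the whole space we prove a more general principle: the estimate holds for every even convex integrand that is doubling together with its conjugate, and its constant is unaffected by adding convex translation invariant local or nonlocal energies of arbitrary growth and order. The proofs use a Lipschitz truncation that decreases all these energies at once.
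\end{abstract}

\maketitle

\section{Introduction and Main Results}

This paper concerns the integrability of the gradient of solutions to equations modelled on
\begin{equation}\label{model}
-\dv(|Du|^{p-2}Du)+a(-\Delta_q)^su=-\dv(|F|^{p-2}F)\quad\text{in }\Omega\subset\R^n,
\end{equation}
where $n\ge2$, $a>0$ and
\begin{equation}\label{exp}
0<s<1<p,q<\infty .
\end{equation}
No other condition will be placed on the exponents. Up to a normalization of $(-\Delta_q)^s$, solutions minimize
\[
w\mapsto\int_\Omega\Big(\frac1p|Dw|^p-|F|^{p-2}F\cdot Dw\Big)dx+\frac aq\int_{\R^n}\int_{\R^n}\frac{|w(x)-w(y)|^q}{|x-y|^{n+sq}}\,dx\,dy .
\]
Such operators describe a diffusion and a jump process acting together; see \cite{DV} for an application in ecology. The basic question of Calder\'on--Zygmund theory is whether
\begin{equation}\label{CZ}
|F|\in L^\gamma\ \Longrightarrow\ |Du|\in L^\gamma\qquad\text{for all }\gamma\in(p,\infty).
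\end{equation}

\subsection{State of the Art}
For $a=0$, \eqref{CZ} goes back to Iwaniec \cite{Iw}. Discontinuous coefficients and Reifenberg flat domains were treated in \cite{CP,KZ,BW}, among many other works. For purely nonlocal equations we refer to \cite{BK,DN,BDLM}.

De Filippis and Mingione \cite{DFM} proved interior $C^{1,\alpha}$ and global H\"older regularity for mixed problems under the assumption $p>sq$. Byun, Kumar and Lee \cite{BKL}, whose paper is our starting point, proved \eqref{CZ} up to a Reifenberg flat boundary under the same assumption. They allow measurable kernels and nonlinearities that are measurable in one variable. When $q>p$ they also assume that $u$ is bounded, and both their constants and their smallness conditions depend on $\|u\|_{L^\infty}$. The boundary $C^{1,\alpha}$ theory of Antonini and Cozzi \cite{AC} and the estimates in \cite{FLZ,CSYZ} also lie in the range $p>sq$.

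In these works the nonlocal term is a perturbation of lower order. This point of view is not available when $p\le sq$. A function that oscillates by $r^\alpha$ on a ball of radius $r$ has local and nonlocal energy densities $r^{(\alpha-1)p}$ and $r^{(\alpha-s)q}$. These agree for $\alpha=(sq-p)/(q-p)$, so the two operators may compete at every scale. Recently Biswas and Topp \cite{BT} proved interior $C^{1,\alpha}$ regularity for $p\le sq$ with a bounded source term. As far as we know, both \eqref{CZ} and boundary gradient regularity were open in this range. Note that for $\gamma$ close to $p$ the solution need not even be bounded.

We show that \eqref{CZ} holds globally in the entire range \eqref{exp}. This contrasts with double phase problems, where the two growth exponents have to be close to each other \cite{CM}.

\subsection{Overview of Analytic Tools}
We do not compare $u$ with solutions of homogeneous problems on exit-time balls as in \cite{AM,CP,BKL}. For each level $\lambda$ we use a single comparison function, the $L^2$-projection $v$ of $u$ onto the set of $\lambda$-Lipschitz functions. It has two decisive properties. First, $v=u$ wherever $|Dv|<\lambda$. Second, the projection decreases every translation invariant convex energy built from gradients and increments. Hence, when the equation is tested with $u-v$, the nonlocal term has the right sign, whatever its growth and order.

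Two further arguments are needed for the Dirichlet problem. A Bernstein estimate shows that the second property survives, with a small error, for nonlinearities with small BMO coefficients. Near the boundary we first cut $u$ by a barrier. The barrier grows linearly close to $\partial\Omega$, and like the $s$-th power of the distance beyond a crossover length that depends on $\lambda$.

Several ingredients are classical. Testing with Lipschitz truncations goes back to \cite{AF,Le}. The projection appears in sandpile models \cite{AEW,Pr}, and its first property is familiar from optimal transport \cite{EG}. The passage from resolvent invariance of a convex set to decrease of energy under projection is due to Brezis and Stampacchia \cite{BS} and Brezis \cite{Br}. De Filippis, Kuusi and Mingione \cite{DKM} recently used one global variational comparison function per level, given by a different problem, to obtain second order estimates.

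\subsection{Assumptions and Main Results}
We write $\tau_hw(x):=w(x+h)-w(x)$ and $[t]^{q-1}:=|t|^{q-2}t$.

\subsubsection{\textbf{Whole-space case}}
Let $\Phi:\R^n\to[0,\infty)$ be even, convex and positive away from the origin. Assume that for some $1<p_1\le p_2<\infty$,
\begin{equation}\label{Phi}
t^{p_1}\Phi(\xi)\le\Phi(t\xi)\le t^{p_2}\Phi(\xi)\qquad(t\ge1,\ \xi\in\R^n),
\end{equation}
and let $\Phi^*$ be its Legendre transform. We perturb the associated energy by
\begin{equation}\label{J}
\cJ(w):=\int_{\R^n}\Psi(Dw)\,dx+\int_{\R^n}\int_{\R^n}j(h,\tau_hw(x))\,dx\,d\nu(h).
\end{equation}
Here $\nu$ is any $\sigma$-finite Borel measure, $\Psi:\R^n\to[0,\infty)$ is convex, $j:\R^n\times\R\to[0,\infty)$ is a Borel function that is convex in its second variable, and $\Psi(0)=j(h,0)=0$. Let $\mathbb Y$ be the set of all $w\in W^{1,1}_{\rm loc}(\R^n)$ such that $\int\Phi(Dw)\,dx+\cJ(w)<\infty$ and $|\{|w|>k\}|<\infty$ for every $k>0$.

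\begin{theorem}\label{thm:R}
Let $m>1$, and let $G:\R^n\to\R^n$ be measurable with $\Phi^*(G)\in L^1(\R^n)\cap L^m(\R^n)$. If $u$ minimizes
\[
\mathbb Y\ni w\mapsto\int_{\R^n}\big(\Phi(Dw)-G\cdot Dw\big)\,dx+\cJ(w),
\]
then
\[
\int_{\R^n}\Phi(Du)^m\,dx\le c\int_{\R^n}\Phi^*(G)^m\,dx,\qquad c=c(p_1,p_2,m).
\]
\end{theorem}

\begin{remark}
For \eqref{model} this gives $\|Du\|_{L^\gamma}\le c(p,\gamma)\|F\|_{L^\gamma}$, with a constant independent of $n,s,q$ and $a$. The theorem also covers superpositions of fractional operators of different orders, singular measures $\nu$ and exponential nonlinearities $j$. The integrand $\Phi$ may be fully anisotropic, and $p_2/p_1$ may be arbitrarily large. For linear equations the estimate is contained in the theory of L\'evy multipliers \cite{BBB}.
\end{remark}

\subsubsection{\textbf{Boundary case}}
Let $\Omega$ be a bounded open set, and consider
\begin{equation}\label{D}
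\begin{cases}
-\dv A(x,Du)+a\cL u=-\dv(|F|^{p-2}F)&\text{in }\Omega,\\
u=g&\text{in }\R^n\setminus\Omega .
\end{cases}
\end{equation}
The Carath\'eodory map $A:\R^n\times\R^n\to\R^n$ is $C^1$ in $\xi\neq0$ and satisfies, for some $\Lambda\ge1$,
\begin{equation}\label{A}
|A(x,\xi)|+|\partial_\xi A(x,\xi)||\xi|\le\Lambda|\xi|^{p-1},\qquad
\partial_\xi A(x,\xi)\zeta\cdot\zeta\ge\Lambda^{-1}|\xi|^{p-2}|\zeta|^2 .
\end{equation}
The nonlocal operator is given by
\begin{equation}\label{L}
\langle\cL w,\phi\rangle:=\iint[\tau_hw]^{q-1}\,\tau_h\phi\;K(h)\,dh\,dx,\qquad K(h)=\frac{k(h/|h|)}{|h|^{n+sq}},
\end{equation}
where $k$ is even and measurable and $\Lambda^{-1}\le k\le\Lambda$. Double integrals are taken over $\R^n\times\R^n$. The datum $g$ is Lipschitz with compact support. We set
\[
\g:=\|g\|_{L^\infty}+\|Dg\|_{L^\infty},\qquad\data:=\{n,s,p,q,\Lambda\},
\]
\[
\X:=\{w\in W^{s,q}(\R^n):\ w|_\Omega\in W^{1,p}_0(\Omega),\ w=0\text{ a.e. in }\R^n\setminus\Omega\}.
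\]
A weak solution of \eqref{D} is a function $u\in g+\X$ such that
\begin{equation}\label{weak}
\int_\Omega A(x,Du)\cdot D\phi\,dx+a\langle\cL u,\phi\rangle=\int_\Omega|F|^{p-2}F\cdot D\phi\,dx\qquad\text{for all }\phi\in\X .
\end{equation}
For $|F|\in L^p(\Omega)$ there is exactly one, by the theory of monotone operators.

\begin{definition}
Let $\delta\in(0,\frac12)$ and $R_0>0$. The map $A$ is \emph{$(\delta,R_0)$-vanishing} if, for every ball $B$ of radius at most $R_0$,
\[
\fint_B\kappa(A,B)\,dx\le\delta,\qquad\text{where}\quad
\kappa(A,B)(x):=\sup_{\xi\ne0}\frac{|A(x,\xi)-\fint_BA(y,\xi)\,dy|}{|\xi|^{p-1}} .
\]
The set $\Omega$ is \emph{$(\delta,R_0)$-Reifenberg flat} if for all $y\in\partial\Omega$ and $R\le R_0$ there is a unit vector $e$ such that
\[
B_R(y)\cap\{(x-y)\cdot e>\delta R\}\subset B_R(y)\cap\Omega\subset\{(x-y)\cdot e>-\delta R\}.
\]
\end{definition}

Our main result reads as follows.

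\begin{theorem}\label{thm:D}
Assume \eqref{exp}, \eqref{A} and \eqref{L}, and let $\gamma\in(p,\infty)$. There is $\delta=\delta(\data,\gamma)>0$ with the following property. Suppose that, for some $R_0>0$, the map $A$ is $(\delta,R_0)$-vanishing and $\Omega$ is $(\delta,R_0)$-Reifenberg flat. If $a>0$ and $|F|\in L^\gamma(\Omega)$, then the weak solution of \eqref{D} satisfies $|Du|\in L^\gamma(\Omega)$ and
\begin{equation}\label{main}
\|Du\|_{L^\gamma(\Omega)}\le C\big(\|F\|_{L^\gamma(\Omega)}+\g+a^{1/p}\g^{q/p}\big),
\end{equation}
where $C$ depends only on $\data$, $\gamma$, $R_0$ and $\diam\Omega$.
\end{theorem}

For $g=0$ the estimate is linear, although the equation is not homogeneous. A consequence is gradient continuity up to the boundary for all exponents.

\begin{corollary}\label{cor}
Assume \eqref{exp}, \eqref{A} and \eqref{L}. For some $\alpha\in(0,1)$, let $\Omega$ be a bounded $C^{1,\alpha}$ domain, $g\in C^{1,\alpha}_c(\R^n)$, $|F|^{p-2}F\in C^{0,\alpha}(\overline\Omega)$ and $|A(x,\xi)-A(y,\xi)|\le\Lambda|x-y|^\alpha|\xi|^{p-1}$. Then the weak solution of \eqref{D} belongs to $C^{1,\alpha_1}(\overline\Omega)$ for some $\alpha_1\in(0,1)$.
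\end{corollary}

\begin{remark}
The corollary includes right-hand sides $f\in L^{n+\ep}(\Omega)$, since these are divergences of H\"older continuous fields.

Our method needs a translation invariant kernel. We also require small BMO in all variables and Lipschitz exterior data, and we prove no interior estimate for local solutions. Thus for $p>sq$ the results of \cite{BKL} are not contained in ours.
\end{remark}

Section 2 collects auxiliary facts, and Section 3 studies the projection. Theorem \ref{thm:R} is proved in Section 4. Section 5 contains the proofs of Theorem \ref{thm:D} and Corollary \ref{cor}.

\section{Preliminaries}

Unless stated otherwise, constants $c$ depend only on $\data$, and further dependences are shown in parentheses. We write $\omega(\delta)$ for quantities that depend only on $\data$ and $\delta$ and tend to $0$ as $\delta\to0$. The centered maximal operator is denoted by $M$. We fix an even nonnegative mollifier $\eta\in C_c^\infty(B_1)$ with integral $1$, and put $\eta_t=t^{-n}\eta(\cdot/t)$.

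It is well known that \eqref{A} implies
\begin{equation}\label{mon}
\begin{aligned}
(A(x,\zeta+\xi)-A(x,\zeta))\cdot\xi&\ge c^{-1}(|\zeta|+|\xi|)^{p-2}|\xi|^2,\\
|A(x,\zeta+\xi)-A(x,\zeta)|&\le c(|\zeta|+|\xi|)^{p-2}|\xi| .
\end{aligned}
\end{equation}
Likewise $([t_0+t]^{q-1}-[t_0]^{q-1})t$ is comparable to $\Theta(t_0,t):=(|t_0|+|t|)^{q-2}t^2$. The function $t\mapsto(|t_0|+t)^{q-2}t$ is increasing and doubling on $[0,\infty)$. Distinguishing whether or not $|t_2|\ge2|t_1|$, we therefore get
\begin{align}
([t_0+t_1+t_2]^{q-1}-[t_0]^{q-1})\,t_2&\ge c^{-1}\Theta(t_0,t_2)-c\,\Theta(t_0,t_1),\label{el1}\\
\big|[t_0+t_1]^{q-1}-[t_0]^{q-1}\big|\,|t_2|&\le c\,\Theta(t_0,t_2)+c\,\Theta(t_0,t_1).\label{el2}
\end{align}
If $\phi\in W^{1,1}_{\rm loc}(\R^n)$ vanishes on a subset of a ball $B_R$ of measure at least $c_0|B_R|$, then by \cite[Lemma 7.16]{GT},
\begin{equation}\label{poin}
|\phi|\le c(n,c_0)\,R\,M|D\phi|\quad\text{at every Lebesgue point of $\phi$ in }B_R .
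\end{equation}

\begin{lemma}\label{lem:int}
Let $I,H\ge0$ be measurable on $(0,\infty)$, with $I$ bounded. Let $\alpha>0$, $N\ge1$, $\lambda_0\ge0$ and $\ep N^\alpha\le\frac12$. If $I(N\lambda)\le\ep I(\lambda)+H(\lambda)$ for all $\lambda>\lambda_0$, then
\[
\int_0^\infty\lambda^{\alpha-1}I\,d\lambda\le c(N,\alpha)\Big(\lambda_0^\alpha\sup I+\int_0^\infty\lambda^{\alpha-1}H\,d\lambda\Big).
\]
\end{lemma}

\begin{proof}
For $T>\lambda_0$ we have
\[
\int_0^{NT}\lambda^{\alpha-1}I\,d\lambda\le\alpha^{-1}(N\lambda_0)^\alpha\sup I+N^\alpha\int_{\lambda_0}^T\lambda^{\alpha-1}(\ep I+H)\,d\lambda .
\]
Absorb the finite term containing $\ep I$ and let $T\to\infty$.
\end{proof}

A positive smooth function $r$ is called a \emph{scale} if $|D^ir|\le c(n,i)r^{1-i}$ for all $i\ge1$. Given a nonempty closed set $Z$ and $r_1\ge0$, there is a scale with
\[
c(n)^{-1}(\dist(\cdot,Z)+r_1)\le r\le\tfrac12(\dist(\cdot,Z)+r_1)
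\]
on the set where the right-hand side is positive. Indeed, take a multiple of the regularized distance \cite[Chapter VI]{St} from $(x,r_1)\in\R^{n+1}$ to $Z\times\{0\}$. Define
\[
S_rf(x):=\int f(y)\,\eta_{r(x)}(y-x)\,dy .
\]
This function is smooth, and $S_r$ preserves affine functions. Differentiating the kernel, we find for every affine $\pi$ that
\begin{equation}\label{moll}
|D^i(S_rf-\pi)(x)|\le c(n)\,r(x)^{-i}\fint_{B_{r(x)}(x)}|f-\pi|\,dy,\qquad i=0,1,2 .
\end{equation}
The next lemma freezes the coefficients at a scale adapted to a given set.

\begin{lemma}\label{lem:freeze}
For $\sigma\in(0,\frac12]$ there is $c_1=c_1(n,\sigma)>0$ with the following property. Let $A$ be $(\delta,R_0)$-vanishing and $0<|E|\le c_1R_0^n$. Then there is a scale $r$ on $\R^n$ with $0<\inf r\le\sup r\le R_0$ such that $A_r(\cdot,\xi):=S_rA(\cdot,\xi)$ satisfies \eqref{A} and:
\begin{itemize}
\item[(a)] $|D_x^iA_r(x,\xi)|\le c\,\delta\,r^{-i}|\xi|^{p-1}$ for $i=1,2$;
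\item[(b)] $\kappa_r:=\sup_{\xi\ne0}|\xi|^{1-p}|A(\cdot,\xi)-A_r(\cdot,\xi)|$ satisfies $\int_E\kappa_r^{p'}\,dx\le c(\sigma)\delta|E|$;
\item[(c)] $\int|\phi|/r\,dx\le c|E|^{1/p'}\|D\phi\|_{L^p}$ for every $\phi\in W^{1,p}(\R^n)$ vanishing outside $E$;
\item[(d)] if $|Dv|\le1$ in $\R^n$ and $|Dv|\le\sigma$ outside $E$, then $|v-S_rv|+r|DS_rv|\le c(n)\sigma^{\frac1{n+1}}r$.
\end{itemize}
\end{lemma}

\begin{proof}
The open set $O=\{M1_E>\sigma\}$ contains almost all of $E$, and $|O|\le c(n)|E|/\sigma$. If $c_1$ is small, then $d_O:=\dist(\cdot,\R^n\setminus O)$ is bounded by a small multiple of $R_0$. Take the scale $r$ associated with $Z=\R^n\setminus O$ and a small $r_1>0$. Averaging preserves \eqref{A}, and (a) follows from \eqref{moll} with a constant $\pi$.

Let $Q$ be a Whitney cube of $O$ with side at least $r_1$. The balls $B_{r(x)}(x)$, $x\in Q$, lie in one ball $B$ whose radius is comparable to theirs and to the side of $Q$. Hence $\kappa_r\le\kappa(A,B)+c\delta$ on $Q$, so that $\int_Q\kappa_r\,dx\le c\delta|Q|$. The total measure of the remaining Whitney cubes tends to $0$ with $r_1$. Since $\kappa_r\le2\Lambda$, we obtain (b) by fixing $r_1$ small.

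Given $x$, let $z$ be a nearest point of $\R^n\setminus O$, and let $B$ be the ball with center $z$ and radius $2(d_O(x)+r_1)$. Then $B\supset B_{r(x)}(x)$ and $|E\cap B|\le\sigma|B|$. By \eqref{poin}, $|\phi|\le c\,rM|D\phi|$ a.e., and (c) follows from H\"older's inequality and the maximal theorem. In (d) we have $\fint_B|Dv|^{n+1}dy\le2\sigma$. Morrey's inequality bounds the oscillation of $v$ on $B$ by $c(n)\sigma^{1/(n+1)}r(x)$, and \eqref{moll} applies with $\pi\equiv v(x)$.
\end{proof}

\section{Lipschitz Projection}

Let $\Gamma\subset\R^n$ be a compact convex set with nonempty interior and $\Gamma=-\Gamma$. Put $|h|_\Gamma:=\max_{\xi\in\Gamma}\xi\cdot h$. The set
\[
\cC_\Gamma:=\{z\in L^2(\R^n):\ z(x)-z(y)\le|x-y|_\Gamma\ \text{for all }x,y\}
\]
consists of the Lipschitz functions in $L^2$ whose gradient lies in $\Gamma$ a.e. It is closed and convex in $L^2$, and its elements are bounded. Let $P_\Gamma$ be the nearest point projection onto $\cC_\Gamma$. Then $v=P_\Gamma w$ satisfies
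\begin{equation}\label{VI}
\int(w-v)(z-v)\,dx\le0\qquad\text{for all }z\in\cC_\Gamma .
\end{equation}

\begin{lemma}\label{lem:proj}
Let $w\in L^2(\R^n)$ with $Dw\in L^{p_1}(\R^n)$ for some $p_1\in(1,\infty)$, and let $v=P_\Gamma w$. Then:
\begin{itemize}
\item[(i)] $\cJ(v)\le\cJ(w)$ for every functional $\cJ$ of the form \eqref{J};
\item[(ii)] $v=w$ a.e. in $\{Dv\in\operatorname{int}\Gamma\}$;
\item[(iii)] if $b_-\le w\le b_+$ with $b_\pm\in\cC_\Gamma$, then $b_-\le v\le b_+$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Assume $\cJ(w)<\infty$. It suffices to treat $\cJ(z)+\ep\int|Dz|^{p_1}dx$, set equal to $+\infty$ when $Dz\notin L^{p_1}$, and then to let $\ep\to0$. So we may assume that $\cJ$ is convex and lower semicontinuous on $L^2$.

Let $z_1,z_2\in L^2$, $k\ge0$ and $\phi=(z_1-z_2-k)_+$. At each point $\tau_h\phi=\vartheta(\tau_hz_1-\tau_hz_2)$ for some $\vartheta\in[0,1]$, and the same holds for the gradients. By convexity,
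\begin{equation}\label{subm}
\cJ(z_1-\phi)+\cJ(z_2+\phi)\le\cJ(z_1)+\cJ(z_2).
\end{equation}

For $t>0$ let $z$ be the unique minimizer of $\frac12\|z-v\|_{L^2}^2+t\cJ(z)$. We claim that $z\in\cC_\Gamma$. Fix $h$, and write $z^h=z(\cdot+h)$, $v^h=v(\cdot+h)$ and $\phi=(z-z^h-|h|_\Gamma)_+$. By translation invariance, $z^h$ is the minimizer corresponding to $v^h$. Moreover,
\[
\|z-\phi-v\|_{L^2}^2+\|z^h+\phi-v^h\|_{L^2}^2-\|z-v\|_{L^2}^2-\|z^h-v^h\|_{L^2}^2=2\int\phi\,(v-v^h-|h|_\Gamma)\,dx\le0 .
\]
Together with \eqref{subm}, this shows that $z-\phi$ and $z^h+\phi$ are minimizers as well. Hence $\phi=0$, which proves the claim.

Since $(v-z)/t$ is a subgradient of $\cJ$ at $z$, \eqref{VI} gives
\[
\cJ(w)\ge\cJ(z)+\frac1t\int(v-z)(w-z)\,dx\ge\cJ(z)+\frac1t\|v-z\|_{L^2}^2 .
\]
Thus $z\to v$ as $t\to0$, and (i) follows by lower semicontinuity.

(ii) Let $Z$ be a nonempty compact set of points at which $v$ is differentiable with $Dv\in\operatorname{int}\Gamma$. Set
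\[
\zeta(x):=\min_{y\in Z}\big(v(y)+|x-y|_\Gamma\big)-v(x)\ge0 .
\]
Then $\zeta=0$ on $Z$, and $\zeta\to\infty$ at infinity. If $\zeta(x)=0$ for some $x\notin Z$, then $v$ has maximal slope along a segment from some $y\in Z$ to $x$. This gives $Dv(y)\cdot(x-y)=|x-y|_\Gamma$, which is impossible. So $\zeta>0$ outside $Z$.

The function $v-(\ep-\zeta)_+=\min\{v,v+\zeta-\ep\}$ belongs to $\cC_\Gamma$. Hence \eqref{VI} yields $\int(w-v)(1-\zeta/\ep)_+\,dx\ge0$, and letting $\ep\to0$ we get $\int_Z(w-v)\,dx\ge0$. Replacing $w$ by $-w$ gives the opposite inequality. Since $Z$ is arbitrary, (ii) follows.

(iii) The function $\max\{b_-,\min\{v,b_+\}\}$ lies in $\cC_\Gamma$ and is pointwise at least as close to $w$ as $v$ is. It therefore equals $v$.
\end{proof}

We next prove a substitute for (i) that allows discontinuous coefficients and does not need a variational structure. We write $P_\lambda$ for $P_\Gamma$ with $\Gamma=\overline B_\lambda$.

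\begin{proposition}\label{prop:bmo}
There is $\sigma=\sigma(n)\in(0,\frac12]$ such that for every $\ep>0$ the following holds with some $\delta=\delta(\data,\ep)>0$. Let $A$ be $(\delta,R_0)$-vanishing. Let $w\in W^{1,p}(\R^n)\cap L^2(\R^n)$ and $v=P_\lambda w$ both have compact support. If $H:=\{|Dv|>\sigma\lambda\}$ satisfies $|H|\le c_1R_0^n$, then
\[
\int A(x,Dv)\cdot D(w-v)\,dx\ge-\ep\lambda^{p-1}|H|^{1/p'}\|D(w-v)\|_{L^p}.
\]
\end{proposition}

\begin{proof}
Replacing $w$ by $w/\lambda$ and $A(x,\xi)$ by $\lambda^{1-p}A(x,\lambda\xi)$, we assume $\lambda=1$. By Lemma \ref{lem:proj}(ii), $f:=w-v$ vanishes outside $H$. So we may assume $|H|>0$. Let $r$ and $A_r$ be given by Lemma \ref{lem:freeze} with $E=H$.

\textbf{Step 1}: \textit{An auxiliary problem}. For $\ep_1\in(0,1)$, let $A^1(x,\xi)$ be the convolution of $A_r(x,\cdot)$ with $\eta_{\ep_1}$, minus its value at $\xi=0$. This field is monotone in $\xi$. Take $\chi\in C_c^\infty(B_4)$ with $0\le\chi\le1$ and $\chi=1$ on $B_3$. Take a smooth convex $\Upsilon$ that vanishes on $B_2$, has bounded derivatives of order at least two, and satisfies $D^2\Upsilon\ge\sup(|A^1||D\chi|)\,\mathrm{Id}$ outside $B_3$. Define
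\[
\tilde A(x,\xi):=\chi(\xi)A^1(x,\xi)+\ep_1\xi+D\Upsilon(\xi).
\]
Then $\tilde A(x,0)=0$, all derivatives of $\tilde A$ of positive order are bounded, and $\partial_\xi\tilde A\,\zeta\cdot\zeta\ge\ep_1|\zeta|^2$. By \eqref{mon} and Lemma \ref{lem:freeze}(a),
\begin{equation}\label{At}
|\tilde A-A_r|\le c\,\ep_1^{\min\{1,p-1\}}\ \text{ for }|\xi|\le1,\qquad
r^2|D_x^2\tilde A|+r|D_x\partial_\xi\tilde A|\le c(\ep_1)\,\delta\,1_{\{|\xi|<4\}} .
\end{equation}
For $t>0$ put $v_t=v*\eta_{t^2}$, and let $z\in W^{1,2}(\R^n)$ solve
\begin{equation}\label{res}
z-t\dv\tilde A(x,Dz)=v_t .
\end{equation}
By the classical theory of uniformly elliptic equations \cite[Chapter 4]{LU}, $z$ is smooth and $Dz$ is uniformly continuous. Hence $Dz\to0$ at infinity. Testing \eqref{res} with $z-v_t$ gives
\[
t^{-1}\|z-v_t\|_{L^2}^2+\ep_1\|D(z-v_t)\|_{L^2}^2\le-\int\tilde A(x,Dv_t)\cdot D(z-v_t)\,dx .
\]
It follows that $z-v_t\rightharpoonup0$ in $W^{1,2}$ as $t\to0$. Since $\tilde A(x,Dv_t)$ converges strongly in $L^2$, the right-hand side tends to $0$. Thus $z\to v$ in $W^{1,2}$.

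\textbf{Step 2}: \textit{Bernstein estimate}. We claim that, with a suitable $c_2=c_2(\data,\ep_1)$ and for all small $t$,
\begin{equation}\label{bern}
|Dz|\le1+\vartheta,\qquad\text{where }\vartheta:=c_2\,t\,\delta\,r^{-2}.
\end{equation}
Let $Z=\frac12|Dz|^2$ and $b_{ij}=\partial_{\xi_j}\tilde A_i(x,Dz)$. We differentiate \eqref{res} in $x_k$, multiply by $z_k$ and sum over repeated indices:
\[
|Dz|^2-Dz\cdot Dv_t=t\Big\{\partial_i(b_{ij}Z_j)-b_{ij}z_{jk}z_{ik}+z_k\tilde A_{i,x_kx_i}+z_k\tilde A_{i,x_k\xi_j}z_{ij}\Big\}.
\]
If \eqref{bern} fails, then $Z-\frac12(1+\vartheta)^2$ has a positive maximum. At the maximum point, $DZ=O(t)$ and $D^2Z\le O(t)\,\mathrm{Id}$, where the implied constants do not depend on $t$. By \eqref{At}, the expression in braces is there at most
\[
O(t)(1+|D^2z|)-\ep_1|D^2z|^2+c(\ep_1)\delta\big(r^{-2}+r^{-1}|D^2z|\big)\le c_3\delta r^{-2}+O(t),
\]
with $c_3=c_3(\data,\ep_1)$. The left-hand side is at least $|Dz|(|Dz|-1)>\vartheta$. Since $r\le R_0$, this is a contradiction for $c_2=2c_3$ and small $t$.

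\textbf{Step 3}: \textit{A competitor}. By Step 1 and \eqref{bern}, $z\to v$ uniformly. Lemma \ref{lem:freeze}(d) then gives $|z-S_rv|+r|DS_rv|\le c(n)\sigma^{1/(n+1)}r$ for small $t$. Let $y:=z-4\vartheta(z-S_rv)$. Since $|D\vartheta|\le c(n)\vartheta/r$, for small $t$ we have
\[
|Dy|\le(1-4\vartheta)(1+\vartheta)+c(n)\sigma^{\frac1{n+1}}\vartheta\le1,
\]
provided $\sigma=\sigma(n)$ is fixed small enough. So $y$ is admissible in \eqref{VI}. Using \eqref{res} and $|v-v_t|\le t^2$, we obtain
\[
-t\int\tilde A(x,Dz)\cdot Df\,dx=\int f(z-v_t)\,dx\le t^2\|f\|_{L^1}+c(\ep_1)\,t\,\delta\int\frac{|f|}r\,dx .
\]
Divide by $t$ and let $t\to0$. By \eqref{At} and Lemma \ref{lem:freeze}(b),(c),
\[
-\int A(x,Dv)\cdot Df\,dx\le\Big(c\,\ep_1^{\min\{1,p-1\}}+c\,\delta^{1/p'}+c(\ep_1)\delta\Big)|H|^{1/p'}\|Df\|_{L^p}.
\]
It remains to choose first $\ep_1$ and then $\delta$.
\end{proof}

From now on $\sigma=\sigma(n)$ and $c_1=c_1(n,\sigma)$ are fixed.

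\section{Gradient Estimate in the Whole Space}

\begin{proof}[Proof of Theorem \ref{thm:R}]
Constants in this proof depend only on $p_1$, $p_2$ and the indicated parameters. Fix $\lambda>0$, and set
\[
\Gamma:=\{\Phi\le\lambda\},\qquad I(\lambda):=\int_{\{\Phi(Du)>\lambda\}}\Phi(Du)\,dx .
\]

\textbf{Step 1}: \textit{Splitting of the integrand}. Let
\[
\Phi_1(\xi):=\sup\{\Phi(\xi')+\zeta\cdot(\xi-\xi'):\ \xi'\in\Gamma,\ \zeta\in\partial\Phi(\xi')\}.
\]
Then $\Phi_1$ is convex, $0\le\Phi_1\le\Phi$, and $\Phi_1=\Phi$ on $\Gamma$. Let $\xi=t\xi_0$ with $\Phi(\xi_0)=\lambda$ and $t>1$. For $\xi'$ and $\zeta$ as above,
\[
\Phi(\xi')-\zeta\cdot\xi'\le0,\qquad\zeta\cdot\xi_0\le\Phi(\xi'+\xi_0)\le2^{p_2}\lambda .
\]
Hence $\Phi_1(\xi)\le2^{p_2}t\lambda$, while $t^{p_1}\lambda\le\Phi(\xi)\le t^{p_2}\lambda$. So there is $N=N(p_1,p_2)\ge1$ such that
\begin{equation}\label{split}
\Phi_1\le\tfrac12\Phi\quad\text{on }\{\Phi>N\lambda\}.
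\end{equation}

\textbf{Step 2}: \textit{The comparison function}. For $k>1$ let $u_k:=\operatorname{sign}(u)\,(\min\{|u|,k\}-1/k)_+$. This function is bounded and vanishes outside a set of finite measure. Thus $u_k\in L^2$ and $Du_k=1_{\{1/k<|u|<k\}}Du\in L^{p_1}$. Since $u_k$ is a nondecreasing $1$-Lipschitz function of $u$, no functional of the form \eqref{J} increases when $u$ is replaced by $u_k$.

Let $v=P_\Gamma u_k$ and $E=\{\Phi(Dv)=\lambda\}$. Lemma \ref{lem:proj}(i), applied to $\cJ$ and to the integrands $\Phi_1$ and $(\Phi-\lambda/2)_+$, gives
\[
\cJ(v)\le\cJ(u),\qquad\int\Phi(Dv)\,dx\le\int\Phi_1(Du)\,dx,\qquad\lambda|E|\le2I(\lambda/2).
\]
In particular $v\in\mathbb Y$ and $\int_E\Phi(Du)\,dx\le2I(\lambda/2)$. By Lemma \ref{lem:proj}(ii), $Dv=Du_k$ a.e. outside $E$.

\textbf{Step 3}: \textit{Conclusion}. By \eqref{split} and the minimality of $u$,
\[
\frac12I(N\lambda)\le\int\big(\Phi(Du)-\Phi(Dv)\big)\,dx\le\int G\cdot D(u-u_k)\,dx+\int_EG\cdot D(u_k-v)\,dx .
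\]
The first term on the right tends to $0$ as $k\to\infty$. By \eqref{Phi}, $\xi\cdot\zeta\le\ep\Phi(\xi)+c(\ep)\Phi^*(\zeta)$ for every $\ep>0$. Hence, for every $\ep'>0$, the second term is at most
\[
\big(4\ep+2c(\ep)\ep'\big)I(\lambda/2)+c(\ep)\int_{\{\Phi^*(G)>\ep'\lambda\}}\Phi^*(G)\,dx .
\]
Let $k\to\infty$, and choose $\ep$ and then $\ep'$ small in terms of $p_1,p_2,m$. Lemma \ref{lem:int} with $\alpha=m-1$ and $\lambda_0=0$, followed by Fubini's theorem, completes the proof.
\end{proof}

\section{Global Gradient Estimate}

Throughout Sections 5.1--5.3, $A$ is $(\delta,R_0)$-vanishing and $\Omega$ is $(\delta,R_0)$-Reifenberg flat. The number $\delta$ is small and will be decreased finitely many times. We set
\[
d:=\dist(\cdot,\R^n\setminus\Omega),\qquad r_0:=\tfrac12\sqrt\delta\,R_0,\qquad\hat d:=\min\{d,r_0\}.
\]
Constants $C$ may depend on $\data$, $\gamma$, $\delta$, $R_0$ and $\diam\Omega$. Constants $c$ do not depend on $\delta$, and neither kind depends on $a$ or $\lambda$.

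If $0<d(x)\le r_0$, flatness shows that a fixed fraction of $B_{2d(x)}(x)$ lies outside $\Omega$. The same is true of $B_{2\diam\Omega}(x)$ for every $x\in\Omega$. Using \eqref{poin} for the first inequality, and integrating over these exterior points for the second, we obtain
\begin{equation}\label{hardy}
\int_\Omega\frac{|w|^p}{\hat d^{\,p}}\,dx\le C\int_\Omega|Dw|^p\,dx,\qquad
\int_\Omega\frac{|w|^q}{\hat d^{\,sq}}\,dx\le C\iint|\tau_hw|^qK\,dh\,dx\qquad(w\in\X).
\end{equation}

\subsection{The Barrier}
For $\varsigma>0$ define the truncated operator
\[
\cL_\varsigma w(x):=-2\int_{|h|>\varsigma}[\tau_hw(x)]^{q-1}K(h)\,dh .
\]
For $w,\phi\in W^{s,q}(\R^n)$ we have $\langle\cL w,\phi\rangle=\lim_{\varsigma\to0}\int\phi\,\cL_\varsigma w\,dx$.

We use two elementary bounds. If $|\tau_hw(x)|\le\mu|h|^s$ for all $h$, then
\begin{equation}\label{far}
\int_{|h|>t}|\tau_hw(x)|^{q-1}K\,dh\le c\,\mu^{q-1}t^{-s}.
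\end{equation}
If $w\in C^{1,1}(B_{R/2}(x))$, $Dw(x)\ne0$ and $|D^2w|\le c_0|Dw(x)|/R$ in this ball, then for $\varsigma<t\le R/2$,
\begin{equation}\label{near}
\Big|\int_{\varsigma<|h|<t}[\tau_hw(x)]^{q-1}K\,dh\Big|\le c(c_0)\,|Dw(x)|^{q-1}R^{-1}t^{(1-s)q}.
\end{equation}
Indeed, the odd function $[Dw(x)\cdot h]^{q-1}$ integrates to zero against $K$. With $e=Dw(x)/|Dw(x)|$, it differs from $[\tau_hw(x)]^{q-1}$ by at most
\[
c(c_0)\,|Dw(x)|^{q-1}R^{-1}|h|^q\,\big|e\cdot h/|h|\big|^{\min\{0,q-2\}},
\]
and the last factor is integrable over the sphere.

By \cite[Lemma 3.1]{IMS}, $\mathrm{P.V.}\int_\R[t^s-y_+^s]^{q-1}|t-y|^{-1-sq}\,dy=0$ for $t>0$. The truncated integrals are bounded by the one-dimensional versions of \eqref{far} and \eqref{near}. Since $K$ is even and homogeneous, polar coordinates and dominated convergence give, for every affine function $\pi$,
\begin{equation}\label{half}
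\lim_{\varsigma\to0}\cL_\varsigma(\pi_+^s)=0\quad\text{in }\{\pi>0\}.
\end{equation}

Take a scale $r$ on $\Omega$ with $d/c(n)\le r\le d/2$. Put $\rho:=S_rd$ in $\Omega$ and $\rho:=0$ elsewhere. Then $d/2\le\rho\le3d/2$, and $\rho$ is $c(n)$-Lipschitz by \eqref{moll}. Let $U:=\{0<\rho<r_0\}$.

\begin{lemma}\label{lem:rho}
Let $x_0\in U$ and $d_0=d(x_0)$. Then $\frac12\le|D\rho|\le2$ and $|D^2\rho|\le c\sqrt\delta/d_0$ in $B_{d_0/2}(x_0)$. Moreover,
\[
\sup_{\varsigma>0}|\cL_\varsigma(\rho^s)(x_0)|\le c\,d_0^{-s},\qquad\limsup_{\varsigma\to0}|\cL_\varsigma(\rho^s)(x_0)|\le\omega(\delta)\,d_0^{-s}.
\]
\end{lemma}

\begin{proof}
Let $y_0\in\partial\Omega$ be nearest to $x_0$, and let $R=d_0/\sqrt\delta\le R_0$. Flatness in $B_R(y_0)$ provides $\pi(x)=(x-y_0)\cdot e$, $|e|=1$, such that $|d-\pi_+|\le\delta R$ in $B_{R/4}(y_0)$.

Let $x\in B_{R/8}(y_0)$. If $d(x)>2\delta R$, then $\pi>0$ on $B_{r(x)}(x)$, and \eqref{moll} gives $|D^i(\rho-\pi)(x)|\le c\,\delta R\,d(x)^{-i}$ for $i=0,1,2$. Otherwise both $\rho(x)$ and $\pi_+(x)$ are at most $3\delta R$. Since $\delta R=\sqrt\delta\,d_0$, this proves the derivative bounds, and also
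\begin{equation}\label{close}
|\rho-\pi_+|\le c\sqrt\delta\,d_0\quad\text{in }B_{R/8}(y_0).
\end{equation}

The bound on the supremum follows from \eqref{far} and \eqref{near} with $t=d_0/2$. For the last assertion, rescale so that $d_0=1$, and compare $\rho^s$ with $\pi_+^s$. For both functions, the regions $|h|<t$ and $|h|>1/t$ contribute at most $c(t^{(1-s)q}+t^s)$. For fixed $t$, \eqref{close} shows that the two integrals over $t<|h|<1/t$ differ by a quantity that tends to $0$ with $\delta$, uniformly in $\Omega$ and $x_0$. We conclude by \eqref{half}.
\end{proof}

Consider the profile
\[
\psi(t):=\begin{cases}2t-t^{2-s}&\text{if }0\le t\le1,\\ t^s&\text{if }t\ge1.\end{cases}
\]
It is increasing, concave and locally $C^{1,1}$ on $(0,\infty)$, with $\psi'\le2$ and $t|\psi''|\le2$. It satisfies $\min\{t,t^s\}\le\psi\le\min\{2t,t^s\}$. On $(0,1)$ we have $\psi'\ge s$ and $\psi''=-(2-s)(1-s)t^{-s}$.

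Let $\theta\in(0,1)$ be a constant to be fixed in Lemma \ref{lem:bar}. For $\lambda>0$ define $\mu$ and the crossover length $\ell$ by
\begin{equation}\label{mu}
a\mu^q=\theta\lambda^p,\qquad\lambda\ell=\mu\ell^s .
\end{equation}
With $\hat\rho:=\min\{\rho,r_0\}$, set
\[
\beta:=\lambda\ell\,\psi(\rho/\ell),\qquad b=b_\lambda:=\lambda\ell\,\psi(\hat\rho/\ell).
\]
Then $b$ vanishes outside $\Omega$, and
\begin{equation}\label{b}
\min\{\lambda\hat\rho,\mu\hat\rho^s\}\le b\le2\min\{\lambda\hat\rho,\mu\hat\rho^s\},\qquad|Db|\le c(n)\lambda,\qquad|\tau_hb|+|\tau_h\beta|\le c\mu|h|^s .
\end{equation}
The next lemma says that $b$ is almost a supersolution.

\begin{lemma}\label{lem:bar}
There is $\theta=\theta(\data)$ such that the following holds for all $\lambda>0$. If $0\le\phi\in\X$ vanishes outside a set $E$ with $|E|\le c_1R_0^n$, then
\begin{gather}
a\langle\cL b,\phi\rangle\ge-c\lambda^p\int_\Omega\frac\phi b\,dx,\label{bar1}\\
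\int_\Omega A(x,Db)\cdot D\phi\,dx+a\langle\cL b,\phi\rangle\ge-\omega(\delta)\Big(\lambda^p\int_\Omega\frac\phi b\,dx+\lambda^p|E|+\int_\Omega|D\phi|^p\,dx\Big).\label{bar2}
\end{gather}
\end{lemma}

\begin{proof}
We may assume $|E|>0$. Note that $\phi/b$ is integrable by \eqref{hardy}. Put
\[
W:=\frac{\lambda^p}{\mu\rho^s}\,1_{U\cap\{\rho<\ell\}},\qquad\text{so that}\quad0\le W\le\frac{2\lambda^p}b\ \text{ in }\Omega .
\]

\textbf{Step 1}: \textit{The nonlocal term}. We consider three kinds of points $x\in\Omega$.

If $\rho(x)\ge r_0$, then $b$ is maximal at $x$, so $\cL_\varsigma b(x)\ge0$.

If $x\in U$ and $\rho(x)\ge\ell$, then $b\le\mu\rho^s$ everywhere, with equality at $x$. Hence $\cL_\varsigma b(x)\ge\mu^{q-1}\cL_\varsigma(\rho^s)(x)$. By Lemma \ref{lem:rho} and \eqref{mu}, $a\cL_\varsigma b(x)\ge-c\lambda^p/b(x)$, and the lower limit as $\varsigma\to0$ is at least $-\omega(\delta)\lambda^p/b(x)$.

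If $x\in U$ and $\rho(x)<\ell$, then $b\le\beta$ everywhere, with equality at $x$. Here $|D\beta(x)|$ is comparable to $\lambda$, we have $|D^2\beta|\le c\lambda/d(x)$ in $B_{d(x)/2}(x)$, and $\lambda d(x)^{1-s}\le2\mu$. So \eqref{far} and \eqref{near} give
\[
a\cL_\varsigma b(x)\ge a\cL_\varsigma\beta(x)\ge-c\,a\mu^{q-1}\rho(x)^{-s}=-c\,\theta W(x).
\]

Fatou's lemma now yields
\begin{equation}\label{nl}
a\langle\cL b,\phi\rangle\ge-c\,\theta\int_\Omega W\phi\,dx-\omega(\delta)\lambda^p\int_\Omega\frac\phi b\,dx ,
\end{equation}
with $c$ independent of $\theta$. This implies \eqref{bar1}.

\textbf{Step 2}: \textit{The local term}. Let $r$ and $A_r$ now be given by Lemma \ref{lem:freeze} for the set $E$. In $U$ we have
\[
D\beta=\lambda\psi'D\rho\ne0,\qquad D^2\beta=\lambda\ell^{-1}\psi''D\rho\otimes D\rho+\lambda\psi'D^2\rho .
\]
We use \eqref{A}, the concavity of $\psi$, Lemma \ref{lem:rho} and Lemma \ref{lem:freeze}(a). Since $\lambda^{p-1}\ell^{-1}(\rho/\ell)^{-s}=\lambda^p/(\mu\rho^s)$ and $b\le2\lambda\rho$, we find
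\[
-\dv A_r(x,D\beta)\ge c^{-1}W-c\sqrt\delta\,\frac{\lambda^p}b-c\,\delta\,\frac{\lambda^{p-1}}r\quad\text{a.e. in }U .
\]
Let $0\le\zeta\in C_c^\infty(\Omega)$. Test this inequality with $\zeta\min\{1,i(r_0-\rho)_+\}$ and let $i\to\infty$. The term in which the cutoff is differentiated has a favorable sign, because $A_r(x,D\beta)\cdot D\rho\ge0$. Since $Db=0$ a.e. in $\Omega\setminus U$, we get
\[
\int_\Omega A_r(x,Db)\cdot D\zeta\,dx\ge\int_\Omega\Big(c^{-1}W-c\sqrt\delta\,\frac{\lambda^p}b-c\,\delta\,\frac{\lambda^{p-1}}r\Big)\zeta\,dx .
\]
By \eqref{hardy} and density, this also holds for $\zeta=\phi$. Lemma \ref{lem:freeze}(b),(c) then give
\[
\int_\Omega A(x,Db)\cdot D\phi\,dx\ge c^{-1}\int_\Omega W\phi\,dx-c\sqrt\delta\,\lambda^p\int_\Omega\frac\phi b\,dx-c\,\delta^{1/p'}\lambda^{p-1}|E|^{1/p'}\|D\phi\|_{L^p}.
\]
Add \eqref{nl}, and fix $\theta$ so small that the terms containing $W$ have a nonnegative sum. Young's inequality gives \eqref{bar2}.
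\end{proof}

\subsection{The Comparison Estimates}
Let $u$ be the weak solution of \eqref{D}, and set
\[
w:=u-g,\qquad E_\lambda:=\{|w|>b_\lambda\},\qquad T:=\int_\Omega|F|^p\,dx+\g^p+a\g^q .
\]
We test \eqref{weak} with $w$ and note that $\tau_hw(x)=0$ unless $x$ or $x+h$ lies in $\Omega$. Young's inequality gives
\begin{equation}\label{energy}
\int_\Omega|Du|^p\,dx+a\iint|\tau_hw|^qK\,dh\,dx\le CT .
\end{equation}
In particular we may assume $T>0$. By \eqref{hardy}, \eqref{mu} and \eqref{b},
\begin{equation}\label{weakE}
\lambda^p|E_\lambda|\le\int_\Omega\frac{|w|^p}{\hat\rho^{\,p}}\,dx+\frac a\theta\int_\Omega\frac{|w|^q}{\hat\rho^{\,sq}}\,dx\le CT .
\end{equation}
We put $\lambda_0:=(C_0T)^{1/p}$, where $C_0$ is a constant of type $C$. We take it so large that, for $\lambda\ge\lambda_0$,
\begin{equation}\label{large}
\g\le\delta\min\{\lambda,\mu\},\qquad|E_\lambda|\le\min\{c_1R_0^n,\tfrac12|B_{r_0}|\}.
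\end{equation}
Define
\[
\phi^\pm:=(\pm w-b)_+\in\X,\qquad X^\pm:=\int_\Omega|D\phi^\pm|^p\,dx+a\iint\Theta(\tau_hb,\tau_h\phi^\pm)K\,dh\,dx<\infty .
\]
The first comparison is between $u$ and the barriers $g\pm b$.

\begin{lemma}\label{lem:first}
Let $\ep\in(0,1]$, let $\delta\le\delta(\data,\ep)$, and let $\lambda\ge\lambda_0$. Then
\begin{gather}
X^\pm+\lambda^p|\{\pm w>2b\}|\le\ep\lambda^p|E_\lambda|+c(\ep)\int_{E_\lambda}|F|^p\,dx,\label{first}\\
a\langle\cL(b\pm g),\phi^\pm\rangle\ge-c\big(X^\pm+\lambda^p|E_\lambda|\big).\label{first2}
\end{gather}
\end{lemma}

\begin{proof}
The function $-u$ solves a problem of the same type, with $-A(x,-\xi)$, $-F$ and $-g$. So we treat only the upper sign, and write $\phi=\phi^+$, $X=X^+$ and $E=E_\lambda$.

\textbf{Step 1}: \textit{A Hardy inequality with uniform constant}. We claim that
\begin{equation}\label{H2}
\lambda^p\int_{\Omega\cap\{\phi\ge b\}}\frac\phi b\,dx\le cX,\qquad\text{and hence}\qquad\lambda^p\int_\Omega\frac\phi b\,dx\le\lambda^p|E|+cX .
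\end{equation}
For $x\in\Omega$, the function $\phi$ vanishes on a fixed fraction of $B_{2\hat d(x)}(x)$. This follows from flatness if $d(x)\le r_0$, and from \eqref{large} otherwise. Thus $\phi\le c\,\hat d\,M|D\phi|$ by \eqref{poin}.

By \eqref{b}, $|\tau_hb(x)|\le cb(x)$ for $|h|<2\hat d(x)$. Integrating over those $h$ for which $\phi(x+h)=0$, we get
\[
\int\Theta(\tau_hb(x),\tau_h\phi(x))K\,dh\ge c^{-1}\phi(x)^q\,\hat d(x)^{-sq}\qquad\text{if }\phi(x)\ge b(x).
\]
At such points $\phi/b\le\min\{(\phi/b)^p,(\phi/b)^q\}$. So \eqref{mu} and \eqref{b} give $\lambda^p\phi/b\le c(\phi/\hat d)^p+c\,a\phi^q\hat d^{-sq}$, and \eqref{H2} follows.

\textbf{Step 2}: \textit{The exterior datum}. If $q\le2$, then $\Theta(\tau_hb,\tau_hg)\le|\tau_hg|^q$. If $q>2$, then $\Theta(\tau_hb,\tau_hg)\le c(\mu|h|^s)^{q-2}|\tau_hg|^2+c|\tau_hg|^q$. Also $|\tau_hg|\le2\delta\mu\min\{1,|h|\}$. Since $\tau_h\phi(x)\ne0$ forces $x\in E$ or $x+h\in E$, we obtain in both cases
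\begin{equation}\label{gerr}
a\iint_{\{\tau_h\phi\ne0\}}\Theta(\tau_hb,\tau_hg)K\,dh\,dx\le c\,\delta\,a\mu^q|E|\le c\,\delta\lambda^p|E| .
\end{equation}
Now \eqref{first2} follows from \eqref{bar1}, \eqref{el2}, \eqref{H2} and \eqref{gerr}.

\textbf{Step 3}: \textit{Testing}. Subtract \eqref{bar2} from \eqref{weak} and use \eqref{H2}. This gives
\[
I_1+I_2\le\int_E|F|^{p-1}|D\phi|\,dx+\omega(\delta)\big(\lambda^p|E|+X\big),
\]
where
\[
I_1:=\int_\Omega\big(A(x,Du)-A(x,Db)\big)\cdot D\phi\,dx,\qquad I_2:=a\langle\cL u-\cL b,\phi\rangle .
\]
Where $D\phi\neq0$ we have $Du=Db+Dg+D\phi$, with $|Db|\le c\lambda$ and $|Dg|\le\delta\lambda$. Let $\ep_1\in(0,1)$. We insert $A(x,Db+Dg)$ and apply \eqref{mon}, keeping the coercive term only on $\{|D\phi|>\ep_1\lambda\}$. The result is
\[
I_1\ge c(\ep_1)^{-1}\Big(\int_\Omega|D\phi|^p\,dx-\ep_1^p\lambda^p|E|\Big)-\omega(\delta)\big(\lambda^p|E|+X\big).
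\]
Where $\tau_h\phi\ne0$, the number $\tau_h(u-g-b)$ has the same sign as $\tau_h\phi$ and at least the same modulus. Therefore
\[
\big([\tau_hu]^{q-1}-[\tau_hb]^{q-1}\big)\tau_h\phi\ge\big([\tau_hb+\tau_hg+\tau_h\phi]^{q-1}-[\tau_hb]^{q-1}\big)\tau_h\phi .
\]
By \eqref{el1} and \eqref{gerr},
\[
I_2\ge c^{-1}a\iint\Theta(\tau_hb,\tau_h\phi)K\,dh\,dx-c\,\delta\lambda^p|E| .
\]
Altogether,
\[
X\le\ep_1^p\lambda^p|E|+c(\ep_1)\int_E|F|^{p-1}|D\phi|\,dx+c(\ep_1)\,\omega(\delta)\big(\lambda^p|E|+X\big).
\]
By \eqref{H2} we also have $\lambda^p|\{w>2b\}|\le cX$. Young's inequality and the choice of $\ep_1$ and then $\delta$ prove \eqref{first}.
\end{proof}

The second comparison controls the gradient. Fix $L=L(n)\ge1$ such that $g\pm b_\lambda$ is $L\lambda$-Lipschitz for $\lambda\ge\lambda_0$. Put $\sigma_1:=\sigma L/2$ and
\[
I(\lambda):=\int_{\Omega\cap\{|Du|>\lambda\}}|Du|^p\,dx .
\]

\begin{lemma}\label{lem:second}
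Let $\ep\in(0,1)$, let $\delta\le\delta(\data,\ep)$, and let $C_0$ be large enough. There is $\ep'=\ep'(\data,\ep)\in(0,1)$ such that, for $\lambda\ge\lambda_0$,
\[
I(2L\lambda)\le c\,\ep\,I(\sigma_1\lambda)+c\lambda^p|E_\lambda|+c(\ep)\int_{\Omega\cap\{|F|>\ep'\lambda\}}|F|^p\,dx .
\]
\end{lemma}

\begin{proof}
Define
\[
\tilde u:=u-\phi^++\phi^-=g+\max\{-b,\min\{w,b\}\},\qquad v:=P_{L\lambda}\tilde u,\qquad H:=\{|Dv|>\sigma L\lambda\}.
\]
By Lemma \ref{lem:proj}(iii), $|v-g|\le b$. So $v$ has compact support and $u-v\in\X$. We may assume $\delta<\sigma_1$, so that $|Dg|<\sigma_1\lambda$ and $H\subset\Omega$ up to a null set.

Lemma \ref{lem:proj}(i) with $\Psi(\xi)=(|\xi|-\sigma_1\lambda)_+^p$ and $j=0$ gives
\[
\lambda^p|H|\le cV,\qquad\text{where }V:=I(\sigma_1\lambda)+\lambda^p|E_\lambda| .
\]
By \eqref{energy} and \eqref{weakE}, $V\le CT$. Hence $|H|\le c_1R_0^n$ once $C_0$ is large. By Lemma \ref{lem:proj}(ii), $\tilde u=v$ a.e. outside $H$, and $u=v$ a.e. outside $Y:=E_\lambda\cup H$. Consequently
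\begin{equation}\label{V}
\lambda^p|Y|+\int|D(u-v)|^p\,dx+\int|D(\tilde u-v)|^p\,dx\le cV .
\end{equation}

We test \eqref{weak} with $u-v$. Since $|Dv|\le L\lambda$, \eqref{mon} yields
\[
c^{-1}I(2L\lambda)\le\int_\Omega\big(A(x,Du)-A(x,Dv)\big)\cdot D(u-v)\,dx=J_1+J_2+J_3+J_4,
\]
where
\begin{align*}
J_1&:=\int_Y|F|^{p-2}F\cdot D(u-v)\,dx,& J_2&:=-\int A(x,Dv)\cdot D(\tilde u-v)\,dx,\\
J_3&:=-\int A(x,Dv)\cdot D(\phi^+-\phi^-)\,dx,& J_4&:=-a\langle\cL u,u-v\rangle .
\end{align*}
By Young's inequality and \eqref{V}, for a suitable $\ep'$,
\[
J_1\le\ep V+c(\ep)\int_{\Omega\cap\{|F|>\ep'\lambda\}}|F|^p\,dx .
\]
Proposition \ref{prop:bmo} and \eqref{V} give $J_2\le c\,\ep V$. Clearly $J_3\le c(X^++X^-+\lambda^p|E_\lambda|)$.

To estimate $J_4$, let $\mathcal E(z)=\frac1q\iint|\tau_hz|^qK\,dh\,dx$. Convexity and Lemma \ref{lem:proj}(i) show that
\[
\langle\cL u,u-v\rangle\ge\mathcal E(u)-\mathcal E(v)\ge\mathcal E(u)-\mathcal E(\tilde u)\ge\langle\cL\tilde u,\phi^+\rangle+\langle\cL(-\tilde u),\phi^-\rangle .
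\]
We have $\pm\tilde u\le b\pm g$ everywhere, with equality on $\{\phi^\pm>0\}$. Hence $\tau_h(\pm\tilde u)-\tau_h(b\pm g)$ and $\tau_h\phi^\pm$ never have opposite signs. It follows that
\[
\langle\cL(\pm\tilde u),\phi^\pm\rangle\ge\langle\cL(b\pm g),\phi^\pm\rangle .
\]
By \eqref{first2}, $J_4\le c(X^++X^-+\lambda^p|E_\lambda|)$.

Finally, \eqref{first} with $\ep=1$ gives $X^\pm\le c\lambda^p|E_\lambda|+c\int_{\Omega\cap\{|F|>\lambda\}}|F|^p\,dx$. Collecting these bounds proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
\textbf{Step 1}: \textit{The sets $E_\lambda$}. Fix $N$ with $\min\{N,N^{p/q}\}\ge4$. By \eqref{mu} and \eqref{b}, $b_{N\lambda}\ge2b_\lambda$. So \eqref{first} gives, for $\lambda\ge\lambda_0$ and every $\ep''>0$,
\[
|E_{N\lambda}|\le\big(2\ep+c(\ep)(\ep'')^p\big)|E_\lambda|+c(\ep)\lambda^{-p}\int_{\Omega\cap\{|F|>\ep''\lambda\}}|F|^p\,dx .
\]
Choose $\ep$ and then $\ep''$, depending on $\data$ and $\gamma$, so that the first coefficient is at most $\frac12N^{-\gamma}$. Lemma \ref{lem:int} with $\alpha=\gamma$ and Fubini's theorem yield
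\begin{equation}\label{Eint}
\int_0^\infty\lambda^{\gamma-1}|E_\lambda|\,d\lambda\le C\Big(\lambda_0^\gamma+\int_\Omega|F|^\gamma\,dx\Big).
\end{equation}

\textbf{Step 2}: \textit{Conclusion}. In Lemma \ref{lem:second} choose $\ep$ such that $c\,\ep\,(4/\sigma)^{\gamma-p}\le\frac12$. The choices made in the two steps determine $\delta=\delta(\data,\gamma)$, and after that $r_0$ and $C_0$. We apply Lemma \ref{lem:int} to the function $\lambda\mapsto I(\sigma_1\lambda)$, with $N=4/\sigma$ and $\alpha=\gamma-p$. By \eqref{energy}, this function is bounded by $C\lambda_0^p$. Using \eqref{Eint} and Fubini's theorem, we arrive at
\[
\int_\Omega|Du|^\gamma\,dx=(\gamma-p)\int_0^\infty\lambda^{\gamma-p-1}I(\lambda)\,d\lambda\le C\Big(\lambda_0^\gamma+\int_\Omega|F|^\gamma\,dx\Big).
\]
Since $\lambda_0\le C(\|F\|_{L^\gamma(\Omega)}+\g+a^{1/p}\g^{q/p})$, this is \eqref{main}. \qed

\subsection{Proof of Corollary \ref{cor}}
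For every $\delta$, the hypotheses of Theorem \ref{thm:D} hold with a small $R_0$. We apply the theorem with some $\gamma>\max\{p,n/(1-s)\}$. By Morrey's inequality, $u$ is bounded and $u\in C^{0,s}(\R^n)$.

Write $\tau_h\phi(x)=\int_0^1D\phi(x+th)\cdot h\,dt$ for $|h|<1$. This gives $\cL u=-\dv Y+\cL_1u$, where $\cL_1u$ is bounded and
\[
Y(x):=\int_{|h|<1}\int_0^1[\tau_hu(x-th)]^{q-1}\,h\,dt\;K(h)\,dh .
\]
For $|h|<1$, the function $[\tau_hu]^{q-1}$ is bounded by a multiple of $|h|^{s(q-1)}$. It is also H\"older continuous with exponent $s\min\{1,q-1\}$, uniformly in $h$. Since $s(q-1)+1-sq=1-s>0$, interpolation between these two bounds shows that $Y$ is bounded and H\"older continuous. Therefore $u$ is a bounded weak solution of
\[
-\dv\big(A(x,Du)+aY(x)-|F(x)|^{p-2}F(x)\big)=-a\cL_1u\quad\text{in }\Omega,\qquad u=g\quad\text{on }\partial\Omega .
\]
We now use \cite[Theorem 1]{Li}. It states that bounded weak solutions are $C^{1,\alpha_1}$ up to the boundary under the following hypotheses: the $\xi$-derivative of the vector field obeys the bounds in \eqref{A}; the field is H\"older continuous in $x$ with constant at most a multiple of $(1+|\xi|)^{p-1}$; the right-hand side is bounded; and the boundary and the boundary values are $C^{1,\alpha}$. All of these hold here. \qed

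\end{document}
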